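\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage,array,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Po}{\mathcal{P}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bb}{\mathsf{b}}
\newcommand{\vv}{\mathsf{v}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ehr}{\mathsf{ehr}}
\DeclareMathOperator{\rk}{rk}
\newcommand{\defterm}[1]{\emph{\textbf{#1}}}

\title{The Ehrhart Upper Bound for Matroids Holds Exactly up to Rank Three}
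\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ferroni (2022) conjectured that, among connected matroids of a given rank and size, the uniform matroid maximizes every Ehrhart coefficient. Deligeorgaki, McGinnis, and Vindas-Mel\'endez proved this for paving matroids. We extend their theorem to all series-parallel extensions of elementary split matroids, and hence to every matroid of rank or corank at most three. We then disprove the conjecture. For every large $n$ it fails in each remaining rank $4\le r\le n-4$, in all degrees $2\le d\le \frac1{50}\log n$ at once. We also find the correct order of magnitude: for fixed $r\ge4$ and $d\ge2$, the largest coefficient of $t^d$ is $\Theta(n^{r-2}(\log n)^{d-2})$, while that of the uniform matroid is polylogarithmic. The proofs rest on a signed enumeration of chains of cyclic flats and binary words.
\end{abstract}

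\maketitle

\section{Introduction}

Every matroid polytope lies inside a hypersimplex, so its dilates contain no more lattice points than those of the hypersimplex. This paper asks when that inequality also holds between the individual coefficients of the two counting polynomials.

Let $M$ be a matroid of rank $r$ on $[n]=\{1,\dots,n\}$, and write $x(S)=\sum_{i\in S}x_i$. The \defterm{matroid polytope} of $M$ is
\[
\Po_M=\{x\in[0,1]^n:\ x([n])=r,\ x(S)\le \rk S\text{ for all }S\subseteq[n]\}.
\]
For the uniform matroid $U_{r,n}$ it is the \defterm{hypersimplex} $\Delta_{r,n}$. A \defterm{cyclic flat} is a flat that is a union of circuits, and we call it \defterm{proper} if it is neither $\varnothing$ nor $[n]$. A matroid is \defterm{elementary split} if its proper cyclic flats are pairwise incomparable \cite{BKSYY}. It is \defterm{paving} if it has no circuit with fewer than $r$ elements. The proper cyclic flats of a paving matroid are hyperplanes, so paving matroids are elementary split. We follow \cite{Oxley} for all other terminology.

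The \defterm{Ehrhart polynomial} of $M$ is given by $\ehr_M(t)=|t\Po_M\cap\Z^n|$ for integers $t\ge0$. It is invariant under duality. We write $[t^d]f$ for the coefficient of $t^d$ in $f$, and $f\preceq g$ if $g-f$ has nonnegative coefficients. De Loera, Haws, and K\"oppe \cite{DHK} conjectured that $\ehr_M\succeq0$, and Ferroni \cite{FerNeg} found counterexamples. Positivity does hold for panhandle matroids \cite{DMV}, for lattice path matroids \cite{FMP}, and, by recent work of Li and Shao \cite{LS2}, for all positroids. In the opposite direction, Ferroni proposed the following bound.

\begin{conjecture}[Upper bound in Conjecture 1.5 of \cite{FerMin}]\label{conj}
If $M$ is a connected matroid of rank $r$ on $[n]$, then $\ehr_M(t)\preceq\ehr_{U_{r,n}}(t)$.
\end{conjecture}

Ferroni, Jochemko, and Schr\"oter \cite{FJS} proved it in rank two. Our starting point is the theorem of Deligeorgaki, McGinnis, and Vindas-Mel\'endez, which builds on formulas from \cite{HMM}.

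\begin{theorem}[Theorem 1.4 in \cite{DMV}]\label{thm:paving}
If $M$ is a paving matroid of rank $r$ on $[n]$, then $\ehr_M(t)\preceq\ehr_{U_{r,n}}(t)$.
\end{theorem}

Ferroni, Morales, and Panova \cite{FMP} later proved the bound for lattice path matroids, and stated that they expect it in general. Combined with the formulas of \cite{FS}, their result also gives it for elementary split matroids. Panzer \cite[Corollary 3]{Panzer} proved the inequality of Conjecture \ref{conj} for the linear coefficient. Our first result enlarges the class in Theorem \ref{thm:paving} enough to include all of rank three.

\begin{theorem}\label{thm:true}
Let $M$ be a matroid of rank $r$ on $[n]$ that is obtained from an elementary split matroid by a sequence of parallel extensions, series extensions, and additions of loops and coloops. Then $\ehr_M(t)\preceq\ehr_{U_{r,n}}(t)$. In particular, this holds for every matroid with $r\le3$ or $n-r\le3$.
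\end{theorem}

Our main result is that Conjecture \ref{conj} is false in every other rank. Logarithms are natural.

\begin{theorem}\label{thm:false}
There is an integer $n_0$ such that, for all $n\ge n_0$ and $4\le r\le n-4$, some connected representable matroid $M$ of rank $r$ on $[n]$ satisfies
\[
[t^d]\ehr_M(t)>n\cdot[t^d]\ehr_{U_{r,n}}(t)>0\qquad\text{for all }\ 2\le d\le\tfrac1{50}\log n .
\]
\end{theorem}

Constant terms equal $1$, so these two theorems and Panzer's settle every pair of rank and degree.

\begin{corollary}
Let $r\ge1$ and $d\ge0$. The inequality $[t^d]\ehr_M\le[t^d]\ehr_{U_{r,n}}$ holds for all $n$ and all connected matroids $M$ of rank $r$ on $[n]$ if and only if $r\le3$ or $d\le1$.
\end{corollary}

Proposition \ref{prop:explicit} gives a counterexample on $100$ elements that can be checked by hand. Remark \ref{rmk:girth} shows that Theorem \ref{thm:paving} fails in each rank $r\ge4$ once circuits of size $r-1$ are allowed. Our last result determines, up to a constant factor, the bound that replaces the conjectured one in fixed rank.

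\begin{theorem}\label{thm:growth}
Fix $r\ge4$ and $d\ge2$. There are constants $c_1,c_2>0$ such that, for all large $n$, every matroid $M$ of rank $r$ on $[n]$ satisfies
\[
\bigl|[t^d]\ehr_M(t)\bigr|\le c_2\,n^{r-2}(\log n)^{d-2},
\]
and some connected matroid of rank $r$ on $[n]$ satisfies $[t^d]\ehr_M(t)\ge c_1\,n^{r-2}(\log n)^{d-2}$.
\end{theorem}

We do not determine the smallest counterexample, or which degrees above $\frac1{50}\log n$ can fail for a given $n$.

The sections are organized as follows.
\begin{itemize}
\item Section \ref{sec:objects} writes $\ehr_M$ as a signed sum over chains of cyclic flats and binary words.
\item Section \ref{sec:words} gives a positive formula for the polynomial attached to a word, and estimates it.
\item Section \ref{sec:true} proves Theorem \ref{thm:true} through a weighted version of that formula.
\item Section \ref{sec:false} constructs the counterexamples and proves Theorem \ref{thm:false}.
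\item Section \ref{sec:growth} proves Theorem \ref{thm:growth}.
\end{itemize}

\section{Toward the bounds: Words and chains of cyclic flats}\label{sec:objects}

We divide the hypersimplex into half-open cells, one for each vertex. The resulting polynomials are order polynomials of fences, as in the treatment of lattice path matroids in \cite{FMP}. Table \ref{tab} collects the notation used throughout.

\begin{table}[ht]
\caption{Notation}\label{tab}
\begin{tabular}{|m{8em}|m{28em}|}
\hline
\textbf{Symbol}&\textbf{Meaning}\\\hline
$W_{r,n}$& the words $w\in\{0,1\}^n$ with exactly $r$ ones\\\hline
$h_i(w)$& the number of ones among the first $i$ letters of $w$\\\hline
$a_1<\dots<a_r$& the positions of the ones of $w$; also $a_{r+1}=n+1$\\\hline
$\Omega_w(t)$& the number of lattice points in the cell of $w$\\\hline
$L$& $1+\log n$\\\hline
$\mu$, $\omega$& the coefficients of $t^d$ in $\ehr_{U_{r,n}}$ and in $\Omega_{1^r0^{n-r}}$\\\hline
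\end{tabular}
\end{table}

\begin{definition}
Let $t\ge1$ be an integer and $w\in W_{r,n}$. The \defterm{cell} of $w$ consists of the points $x\in t\Delta_{r,n}\cap\Z^n$ with $\lceil x([i])/t\rceil=h_i(w)$ for all $i$. Its cardinality is $\Omega_w(t)$. Unless $w=0^{n-r}1^r$, there is a unique factorization $w=0^a\,1\,u\,0\,1^b$ with $a,b\ge0$, and we call the possibly empty word $u$ the \defterm{core} of $w$.
\end{definition}

The cells partition $t\Delta_{r,n}\cap\Z^n$. For $x$ in the cell of $w$ and $j\in\Z$,
\begin{equation}\label{eq:half}
x([i])>jt\iff h_i(w)>j .
\end{equation}

Put $z_i=t\,h_i(w)-x([i])\in\{0,\dots,t-1\}$, so that $z_0=z_n=0$ and $x_i=tw_i+z_{i-1}-z_i$. The condition $0\le x_i\le t$ says that $z_{i-1}\ge z_i$ if $w_i=0$, and that $z_{i-1}\le z_i$ if $w_i=1$. Let $X_0$ be the matrix indexed by $\{0,\dots,t-1\}$ whose $(z,z')$ entry is $1$ if $z\ge z'$ and $0$ otherwise. Let $X_1=X_0^T$, and let $X_u$ be the product of these matrices along a word $u$. Then $\Omega_w=e_0^TX_we_0$. With $\one$ the all-ones vector, we have
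\[
e_0^TX_0=e_0^T,\quad e_0^TX_1=\one^T,\quad X_0e_0=\one,\quad X_1e_0=e_0,\quad X_0+X_1=I+\one\one^T .
\]
Hence $\Omega_{0^{n-r}1^r}=1$, and a word $w$ with core $u$ has
\[
\Omega_w(t)=\Phi_u(t):=\one^TX_u\one .
\]

By a \defterm{chain} of $M$ we mean a possibly empty set of proper cyclic flats that is totally ordered by inclusion. For a chain $\C$, let
\[
W(\C)=\{w\in W_{r,n}:\ h_{|F|}(w)>\rk F\text{ for all }F\in\C\}.
\]
The next statement is a variant of the standard expansion of a matroid polytope into Schubert matroid polytopes; compare \cite{DF,FS}.

\begin{proposition}\label{prop:chains}
For $x\in t\Delta_{r,n}$, let $Q_x$ be the set of cyclic flats $F$ of $M$ with $x(F)>t\rk F$. The sum of $(-1)^{|\C|}$ over the chains $\C\subseteq Q_x$ is $1$ if $x\in t\Po_M$, and $0$ otherwise. Consequently,
\begin{equation}\label{eq:chains}
\ehr_M(t)=\sum_{\C}(-1)^{|\C|}\sum_{w\in W(\C)}\Omega_w(t).
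\end{equation}
\end{proposition}

\begin{proof}
All members of $Q_x$ are proper, and $Q_x$ is empty if $x\in t\Po_M$. Suppose that $x\notin t\Po_M$. The function $f(S)=x(S)-t\rk S$ is supermodular and has a positive maximum. It does not decrease when we take the closure of $S$ or remove the coloops of $M|S$. So the maximum is attained at some $G\in Q_x$. For $F\in Q_x$, the closure $F\vee G$ of $F\cup G$ is a cyclic flat, and
\[
f(F\vee G)\ge f(F\cup G)\ge f(F)+f(G)-f(F\cap G)\ge f(F)>0 .
\]
Thus $F\mapsto F\vee G$ is an order-preserving map of $Q_x$ to itself with $F\subseteq F\vee G\supseteq G$. The order complex of $Q_x$ is therefore contractible \cite[Section 10]{Bjorner}, and the alternating sum vanishes.

Now sum over the lattice points $x$. For each chain, permute coordinates so that its members become initial segments of $[n]$, and apply \eqref{eq:half}.
\end{proof}

\section{The polynomial of a word}\label{sec:words}

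Ferroni, Morales, and Panova \cite{FMPskew} proved that order polynomials of fences, and so the $\Phi_u$, have nonnegative coefficients. Kahane \cite{Kahane} gave a combinatorial interpretation. We derive a formula suited to estimates by using integral operators. Operator representations of lattice-point counts also underlie \cite{LS2}.

\subsection{An integral formula}
For $\phi\in\R[t,\sigma,p]$, define $\langle\phi\rangle=t\int_0^1\!\int_0^1\phi\,dp\,d\sigma$ and
\[
Y_0\phi=p\,\phi+t\int_0^\sigma\!\!\int_0^1\phi(\sigma',p')\,dp'\,d\sigma',\qquad
Y_1\phi=(1-p)\,\phi+t\int_\sigma^1\!\!\int_0^1\phi(\sigma',p')\,dp'\,d\sigma' .
\]
Let $\eta$ be a formal variable and $\xi=(1-\eta)^{-1}$. Put $\psi=(I-\eta Y_0)^{-1}\phi$ and $G(\sigma)=\int_0^\sigma\!\int_0^1\psi$. Then
\begin{equation}\label{eq:resolvent}
\psi=\frac{\phi+\eta tG}{1-\eta p},\qquad
G(\sigma)=\int_0^\sigma\!\!\int_0^1\frac{\xi^{t(\sigma-\sigma')}}{1-\eta p'}\,\phi(\sigma',p')\,dp'\,d\sigma' .
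\end{equation}
The first identity restates $(I-\eta Y_0)\psi=\phi$. Integrating it over $p$ gives $G'=t(\log\xi)G+\int_0^1\frac{\phi\,dp}{1-\eta p}$, and solving this with $G(0)=0$ gives the second. In particular,
\begin{equation}\label{eq:const}
1+\eta tG(\sigma)=\xi^{t\sigma}\qquad\text{when }\phi=1 .
\end{equation}

\begin{definition}
For a word $u$ with $i$ zeros and $j$ ones, let
\[
\bb(u)=\int_0^1p^i(1-p)^j\,dp=\frac{i!\,j!}{(i+j+1)!}.
\]
For $\eps\in\{0,1\}^{d-1}$, let $\vv(\eps)$ be the proportion of permutations of $[d]$ whose ascents are exactly the positions $i$ with $\eps_i=1$. Thus $\vv(\eps)\ge1/d!$ and $\sum_\eps\vv(\eps)=1$.
\end{definition}

\begin{proposition}\label{prop:formula}
For every word $u$ we have $\Phi_u=\langle Y_u1\rangle$. This polynomial has constant term $0$, and for $d\ge1$,
\begin{equation}\label{eq:cuts}
[t^d]\Phi_u=\sum_{u=u_1\eps_1u_2\cdots\eps_{d-1}u_d}\vv(\eps)\,\bb(u_1)\cdots\bb(u_d).
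\end{equation}
The sum is over all choices of $d-1$ letters $\eps_i$ of $u$, called \defterm{cuts}. The possibly empty words $u_i$ are called \defterm{pieces}.
\end{proposition}

\begin{proof}
By \eqref{eq:const}, $\sum_m\eta^m\langle Y_0^m1\rangle=tG(1)=(\xi^t-1)/\eta$. Hence $\langle Y_0^m1\rangle=\binom{t+m}{m+1}=\one^TX_0^m\one$. Substitute $X_1=I-X_0+\one\one^T$ in $\one^TX_u\one$, and $Y_1\phi=\phi-Y_0\phi+\langle\phi\rangle$ in $\langle Y_u1\rangle$. Both become the same polynomial in these common values, so they agree.

To obtain \eqref{eq:cuts}, choose at each letter either the multiplication or the integration. A term of degree $d$ has $d-1$ integrations besides $\langle\cdot\rangle$. The variables $p$ then contribute $\prod\bb(u_i)$, and the variables $\sigma$ contribute $\vv(\eps)$.
\end{proof}

\begin{example}
The word $1100$ has core $10$. With no cuts we get $\bb(10)=\frac16$. Each single cut gives $\frac12\cdot\frac12$, and two cuts give $\vv(10)=\frac13$. So $\Omega_{1100}=\frac16t+\frac12t^2+\frac13t^3=1^2+\dots+t^2$.
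\end{example}

In particular, $\Omega_w\succeq0$ for every $w$. Distinct words of $W_{r,n}$ have distinct cores, of length at most $n-2$, and $\sum_{|u|=m}\Phi_u=\one^T(I+\one\one^T)^m\one=t(t+1)^m$. Therefore
\begin{equation}\label{eq:cube}
\ehr_{U_{r,n}}(t)=\sum_{w\in W_{r,n}}\Omega_w\preceq1+\sum_{m=0}^{n-2}t(t+1)^m=(t+1)^{n-1}.
\end{equation}

\subsection{Estimates}
We will use the following bound on a sum over positive integers $m_i$:
\begin{equation}\label{eq:harm}
\sum_{m_1+\dots+m_j=m}\frac1{m_1\cdots m_j}=\frac1m\sum_{m_1+\dots+m_j=m}\frac{m_1+\dots+m_j}{m_1\cdots m_j}\le\frac{j(1+\log m)^{j-1}}{m}.
\end{equation}
A \defterm{run} of a word is a maximal block of equal consecutive letters.

\begin{lemma}\label{lem:runs}
Let $u$ be a nonempty word whose runs have lengths $\ell_1,\dots,\ell_\rho$. The terms of \eqref{eq:cuts} with exactly $d_i$ cuts in the $i$th run, for each $i$, have sum at most
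\begin{equation}\label{eq:fine}
\frac{2^\rho(4\rho)^d}{d!}\prod_{i=1}^\rho\frac{(1+\log(\ell_i+1))^{d_i}}{\ell_i+1}.
\end{equation}
Consequently, if $|u|<n$, then $\displaystyle[t^d]\Phi_u\le\frac{2^\rho(2\rho)^{2d}L^{d-1}}{d!\,\prod_i(\ell_i+1)}$.
\end{lemma}

\begin{proof}
First, $\bb(u)\le1/(\ell_1\cdots\ell_\rho)$. Indeed, $1/\bb(u)$ is $|u|+1$ times the number of rearrangements of $u$. Group the runs into adjacent pairs. A pair of lengths $\ell,\ell'$ has $\binom{\ell+\ell'}{\ell}\ge\ell\ell'$ rearrangements, and the factor $|u|+1$ covers a leftover run.

The cuts split the $i$th run into $d_i+1$ fragments, whose lengths $y\ge0$ satisfy $\sum(y+1)=\ell_i+1$. The nonempty fragments are the runs of the pieces. Applying the first paragraph to each piece gives
\[
\bb(u_1)\cdots\bb(u_d)\le2^{\rho+d-1}\prod_{\text{fragments}}\frac1{y+1}.
\]
The word $\eps$ has at most $\rho$ runs. A permutation with this pattern is monotone, in a prescribed direction, on each of at most $\rho$ fixed blocks of positions. Hence $\vv(\eps)\le\rho^d/d!$. Summing by \eqref{eq:harm} and using $\prod(d_i+1)\le2^{d-1}$ gives \eqref{eq:fine}. Finally, there are at most $\rho^{d-1}$ choices of $(d_i)$.
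\end{proof}

\begin{lemma}\label{lem:Gamma}
Let $r,d\ge2$ and $\Gamma=r\,4^r(4r)^{2d}L^{d+r}/d!$. Then $\mu\le\Gamma$. Moreover, for $j\in\{1,2\}$ and $a\in[n]$,
\[
\sum_{w\in W_{r,n}:\ a_j=a}[t^d]\Omega_w\le\frac{\Gamma}{n+1-a}.
\]
\end{lemma}

\begin{proof}
Only words with a nonempty core $u$ contribute. The core has at most $2r-1$ runs. The lengths of the runs of zeros in $u0$ are the nonzero numbers among the $a_{i+1}-a_i-1$. Deleting the last zero at most halves one factor $\ell_i+1$. So Lemma \ref{lem:runs} gives
\[
[t^d]\Omega_w\le\frac{4^r(4r)^{2d}L^{d-1}}{d!}\prod_{i=1}^r\frac1{a_{i+1}-a_i}.
\]
The $r$ gaps $a_{i+1}-a_i$ determine $w$, and summing freely over them bounds $\mu$. If $a_j=a$, the gaps with $i\ge j$ add up to $n+1-a$. Apply \eqref{eq:harm} to those, and sum freely over the first gap if $j=2$.
\end{proof}

\begin{lemma}\label{lem:top}
Let $n$ be large, $4\le r\le n/2$, and $2\le d\le\log n$. Let $\gamma_C$ be the sum of $[t^d]\Omega_w$ over the words $w\in W_{r,n}$ that begin with $1^{r-1}$. Then
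\[
\omega\ge\frac{(L/2)^{d-2}}{d!\,rn}\qquad\text{and}\qquad\gamma_C\le128^{d+1}L^2\,\omega .
\]
\end{lemma}

\begin{proof}
The core of $1^r0^{n-r}$ is $1^{r-1}0^{n-r-1}$. Keep only the terms of \eqref{eq:cuts} whose first cut is at the last letter $1$. This gives
\[
\omega\ge\frac1{d!\,(r-1)}\sum_{m_1+\dots+m_{d-1}=n-r}\frac1{m_1\cdots m_{d-1}} .
\]
Let $m_1,\dots,m_{d-2}$ range up to $n/(2d)$, and use $m_{d-1}\le n$. Since $\log(n/(2d))\ge L/2$ for large $n$, the first bound follows.

The words in $\gamma_C$ are $1^{r-1}0^a10^b$ with $a+b=n-r$. The core is $1^{r-2}0^a10^{b-1}$ if $b\ge1$, and $1^{r-2}0^{a-1}$ if $b=0$. In both cases $\rho\le4$ and $\prod(\ell_i+1)\ge r(a+1)(b+1)/4$. By \eqref{eq:harm}, $\sum\frac1{(a+1)(b+1)}\le4L/n$. Lemma \ref{lem:runs} now gives $\gamma_C\le256\cdot64^dL^d/(d!\,rn)$, which implies the second bound.
\end{proof}

\section{The upper bound holds in rank three}\label{sec:true}

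Merging two parallel elements turns a lattice-point count into a weighted one. We use the weights introduced for this purpose by Li and Shao \cite{LS1}.

\begin{definition}
A polynomial $f(x)=f(x,t)$ is \defterm{admissible} if it is a nonnegative linear combination of the polynomials $t^j\binom{x+a}{a}\binom{t-x+b}{b}$ with $a,b,j\in\Z_{\ge0}$.
\end{definition}

\begin{lemma}[Li and Shao; see Section 1.1 of \cite{LS1}]\label{lem:LS}
If $f$ and $g$ are admissible, there is an admissible polynomial $f*g$ with $(f*g)(x)=\sum_{i=0}^xf(i)g(x-i)$ for all integers $0\le x\le t$.
\end{lemma}

Li and Shao also prove that admissibly weighted counts over multi-path matroid polytopes have nonnegative coefficients. We need the closely related statement for a single cell, and we include a proof.

\begin{proposition}\label{prop:weighted}
If $f_1,\dots,f_n$ are admissible, then the sum of $\prod_if_i(x_i)$ over the cell of any $w\in W_{r,n}$ is a polynomial in $t$ with nonnegative coefficients.
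\end{proposition}

\begin{proof}
Put $\alpha=(1-y)^{-1}$ and $\beta=(1-y')^{-1}$. The coefficient of $y^ay'^b$ in $f(x)=\alpha^{x+1}\beta^{t-x+1}$ is $\binom{x+a}a\binom{t-x+b}b$. So it suffices to give each coordinate this weight, with its own pair of variables, and to show that the resulting series in $t$ and these variables has nonnegative coefficients.

The weight replaces $X_\eps$, for $\eps\in\{0,1\}$, by the matrix $X_\eps^f$ with entries $f(t\eps+z-z')X_\eps(z,z')$. Take $\eta=1-\beta/\alpha$, so that $\xi=\alpha/\beta$, and let $S=\beta^{t+2}(I-\eta X_0)^{-1}$. For $z\ge z'$, the $(z,z')$ entry of $X_0(I-\eta X_0)^{-1}$ is $\xi^{z-z'+1}$. Hence $X_0^f=X_0S$. By transposition, $X_1^f=X_1\bar S$, where $\bar S$ is obtained from $S$ by replacing $X_0$ with $X_1$ and exchanging $y$ with $y'$. Moreover,
\[
e_0^TX_0^f=f(0)e_0^T,\qquad e_0^TX_1^f=\one^T\bar S,\qquad X_0^fe_0=S\one,\qquad X_1^fe_0=f(t)e_0 .
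\]
The weighted sum is therefore a product of factors $f(0)$ and $f(t)$, which have nonnegative coefficients, and, if $w$ has a core, one factor $\one^T\bar S\cdots S\one$. The middle terms of that factor have the form $X_0S$ or $X_1\bar S$. Each coefficient of $S$ or $\bar S$ is a polynomial in $t$ and in $X_0$ or $X_1$. By Proposition \ref{prop:formula}, we may thus replace $X_\eps$ by $Y_\eps$ and $\one^T\cdots\one$ by $\langle\cdots1\rangle$.

Put $D(p)=1-py-(1-p)y'$ and $Z(\theta)=\alpha^{t\theta}\beta^{t(1-\theta)}$. Then $1-\eta p=\beta D(p)$, and \eqref{eq:resolvent} gives $Y_0\psi=(p\phi+tG)/(1-\eta p)$. From \eqref{eq:resolvent} and \eqref{eq:const} we obtain
\begin{gather*}
Y_0S\phi=\frac{p\,\beta^{t+1}}{D(p)}\,\phi+\frac t{D(p)}\int_0^\sigma\!\!\int_0^1\frac{Z(\sigma-\sigma')}{D(p')}\,\phi(\sigma',p')\,dp'\,d\sigma',\\
S1=\frac{\beta Z(\sigma)}{D(p)},\qquad
\langle S\phi\rangle=\beta t\int_0^1\!\!\int_0^1\frac{Z(1-\sigma)}{D(p)}\,\phi\,dp\,d\sigma .
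\end{gather*}
For $p,\theta\in[0,1]$, the series $1/D(p)$, $Z(\theta)$, and $\beta^{t+1}$ have nonnegative coefficients in $t,y,y'$. So $S1$ has nonnegative coefficients at each point of the unit square, and $Y_0S$ and $\langle S\,\cdot\,\rangle$ preserve this property. The same holds for $Y_1\bar S$ and $\langle\bar S\,\cdot\,\rangle$, because the substitution $(\sigma,p)\mapsto(1-\sigma,1-p)$ exchanges $Y_0$ with $Y_1$ and preserves $\langle\cdot\rangle$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:true}]
Call a set $R\subseteq\Delta_{r,n}$ \emph{positive} if, for all admissible $f_i$, the sum of $\prod f_i(x_i)$ over $tR\cap\Z^n$ is, for $t\ge1$, a polynomial with nonnegative coefficients. By \eqref{eq:half} and Proposition \ref{prop:weighted}, every set
\begin{equation}\label{eq:cap}
\{x\in\Delta_{r,n}:x(A)>j\}\qquad(A\subseteq[n],\ j\in\Z)
\end{equation}
is positive. Call $M$ \emph{dominated} if $\Delta_{r,n}\setminus\Po_M$ is positive. Taking all $f_i=1$ shows that dominated matroids satisfy the bound.

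If $M$ is elementary split, its chains have at most one member. Proposition \ref{prop:chains} then says that $\Delta_{r,n}\setminus\Po_M$ is a disjoint union of sets \eqref{eq:cap}, so $M$ is dominated. The substitution $x\mapsto t-x$ preserves admissibility, so duals of dominated matroids are dominated. It remains to treat a matroid $M'$ obtained from a dominated $M$ by adding a loop or a parallel element, labeled $n+1$.

If $n+1$ is a loop, then $\Delta_{r,n+1}\setminus\Po_{M'}$ is the disjoint union of $\{x_{n+1}>0\}$ and $(\Delta_{r,n}\setminus\Po_M)\times\{0\}$. The first set has the form \eqref{eq:cap}. The second is positive because $f_{n+1}(0)\succeq0$.

If $n+1$ is parallel to $n$, then $\Delta_{r,n+1}\setminus\Po_{M'}$ is the disjoint union of $\{x_n+x_{n+1}>1\}$ and
\[
\{x\ge0:\ (x_1,\dots,x_{n-1},x_n+x_{n+1})\in\Delta_{r,n}\setminus\Po_M\}.
\]
Again the first set has the form \eqref{eq:cap}. The weighted sum over the second is a weighted sum over $\Delta_{r,n}\setminus\Po_M$ with last weight $f_n*f_{n+1}$, so this set is positive by Lemma \ref{lem:LS}.

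Finally, a matroid of rank at most three is obtained from its simplification, which is paving, by adding parallel elements and loops. Corank at most three follows by duality.
\end{proof}

\begin{remark}
The statement about rank and corank at most three does not depend on \cite{LS1}. Parallel extensions alone only produce the weights $\binom{x+a}a$, and for these Lemma \ref{lem:LS} is Vandermonde's identity.
\end{remark}

\section{The upper bound fails from rank four}\label{sec:false}

Chains with two members enter \eqref{eq:chains} with a positive sign. We construct matroids in which they outweigh everything else.

\subsection{An explicit counterexample}
Ferroni's negative coefficients \cite{FerNeg} come from sparse paving matroids with many circuit-hyperplanes. Combining two of them produces a large positive coefficient.

\begin{proposition}\label{prop:explicit}
There is a connected matroid $M$ of rank $50$ on $100$ elements with $[t^4]\ehr_M>10^{18}$, whereas $[t^4]\ehr_{U_{50,100}}<4\cdot10^6$.
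\end{proposition}

\begin{proof}
Let $k=25$. Following Graham and Sloane \cite{GS}, sort the $k$-subsets of $\Z/2k\Z$ by their sum, and take a largest class. Its size $\lambda$ satisfies $\lambda-1\ge\frac1{50}\binom{50}{25}-1>2.5\cdot10^{12}$. No two of its members share $k-1$ elements, so they are the circuit-hyperplanes of a sparse paving matroid of rank $k$.

Let $M$ be the free product of two copies of this matroid, on ground sets $E_1$ and $E_2$. By \cite{CS,BdM}, its proper cyclic flats are the sets $H_1$, $E_1$, and $E_1\cup H_2$, of ranks $k-1$, $k$, and $2k-1$, where $H_i$ is a circuit-hyperplane in $E_i$. No two of these are complementary, and $M$ has no loops or coloops, so $M$ is connected. The coefficient of $\Omega_w$ in \eqref{eq:chains} is
\[
\bigl(1-\lambda[h_k(w)=k]\bigr)\bigl(1-[h_{2k}(w)>k]\bigr)\bigl(1-\lambda[h_{3k}(w)=2k]\bigr),
\]
where brackets denote indicators. It equals $(\lambda-1)^2$ for $w_0=1^k0^k1^k0^k$, and lies in $\{0,1,1-\lambda\}$ for every other word.

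The core of $w_0$ has four runs. At each of the three boundaries between runs, cut one of the two adjacent letters. These eight choices realize all $\eps\in\{0,1\}^3$. The pieces are constant words with $\sum(|u_i|+1)=4k-1$, so $\prod\bb(u_i)\ge k^{-4}$. Hence $[t^4]\Omega_{w_0}\ge k^{-4}$. By \eqref{eq:cube}, $\mu\le\binom{99}4<4\cdot10^6$. Therefore
\[
[t^4]\ehr_M\ge(\lambda-1)\Bigl(\frac{\lambda-1}{25^4}-\mu\Bigr)>2.5\cdot10^{12}\,(6.4\cdot10^6-4\cdot10^6)>10^{18}.\qedhere
\]
\end{proof}

\subsection{Counterexamples in every rank}
To reach rank four and degree two, we use a cone over a sparse paving matroid, in the spirit of Whittle's $q$-lifts \cite{Whittle}.

\begin{proposition}\label{prop:cone}
Let $3\le k\le r-1$ and $e=r-k-1$. Let $s\ge k+2$ be a prime and $q$ a power of $s$ with $sq+e<n$. Put $\lambda=\frac1s\binom sk$. There is a connected representable matroid $M$ of rank $r$ on $[n]$, with no circuit of size less than $e+3$, such that for every $d$,
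\begin{equation}\label{eq:key}
[t^d]\ehr_M\ \ge\ \lambda q^k\omega-q^k\gamma_H-\lambda q^{k-1}\gamma_C-(2s)^{k-1}\mu .
\end{equation}
Here $\gamma_C$ is defined as in Lemma \ref{lem:top}, and $\gamma_H$ is the sum of $[t^d]\Omega_w$ over the words with $a_r\le s+e$.
\end{proposition}

\begin{proof}
Let $K$ be the matroid on $\FF_s$ represented by the vectors $v_a=(1,a,\dots,a^{k-2},a^k)$. Any $k-1$ of them are independent. The determinant of $k$ of them is a Vandermonde determinant times the sum of their labels. Since two zero-sum $k$-sets cannot share $k-1$ elements, $K$ has rank $k$ and its proper cyclic flats are the zero-sum $k$-sets. There are $\lambda$ of these, because translating a $k$-set by $1$ changes its sum by $k\ne0$. Hyperplanes have at most $k\le s-2$ elements, so $K$ has no coloops.

Let $N$ be the simple matroid of rank $k+1$ on $\FF_s\times\FF_q$ represented by the vectors $(v_a,b)\in\FF_q^{k+1}$. If the span of a flat contains $(0,\dots,0,1)$, then the flat equals $F'\times\FF_q$ for a flat $F'$ of $K$, and we call it \emph{vertical}. The other flats are the graphs of linear functionals over flats $F'$ of $K$. There are $q^{\rk F'}$ of them over each $F'$, and each is isomorphic to $K|F'$. So the nonvertical proper cyclic flats of $N$ are
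\begin{itemize}
\item $q^k$ hyperplanes $H$, of size $s$, and
\item $\lambda q^{k-1}$ circuits $C$, of size $k$ and rank $k-1$.
\end{itemize}
Each $H$ contains exactly $\lambda$ of the $C$.

Obtain $M$ from $N$ by $e$ free coextensions, which add a set $T$, followed by $n-sq-e\ge1$ free extensions. These operations preserve representability over a large enough field. A free extension of a loopless matroid is connected. A free extension does not change the proper cyclic flats, because every circuit through the new element is spanning. Dually, a free coextension adds the new element to each proper cyclic flat and raises its rank by one. Thus the proper cyclic flats of $M$ are the sets $F\cup T$, of rank $\rk_NF+e\ge e+2$, where $F$ is a proper cyclic flat of $N$. The closure of a circuit is a cyclic flat, so the claim about circuits follows.

The flat $H\cup T$ has size $s+e$ and rank $r-1$, and $C\cup T$ has size $r-1$ and rank $r-2$. As one-element chains, they contribute $-\gamma_H$ and $-\gamma_C$ to the coefficient of $t^d$ in \eqref{eq:chains}. No vertical flat lies inside a nonvertical one, so a chain that involves some $H$ or $C$ has at most two members. All other chains of odd cardinality therefore come from chains of nonempty flats of $K$ of rank less than $k$. Since $K$ has at most $s^{k-1}$ complete flags, there are at most $(2s)^{k-1}$ such chains, and each contributes at least $-\mu$.

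Chains of even cardinality contribute nonnegatively. Each of the $\lambda q^k$ pairs $C\subset H$ contributes at least $\omega$, because its set of words contains $1^r0^{n-r}$.
\end{proof}

A word in $\gamma_H$ has $a_1\le s+e-r+1\le s$, and $s\le n/2$. So for $d\ge2$, Lemma \ref{lem:Gamma} and the inequality $\binom sk\ge(s/k)^k$ give
\begin{equation}\label{eq:gH}
\gamma_H\le2s\Gamma/n,\qquad\lambda\ge s^{k-1}/k^k .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:false}]
By duality, assume that $r\le n/2$. Apply Proposition \ref{prop:cone} with
\[
k=\min(r-1,\lfloor\log n\rfloor),\qquad s=q\ \text{ a prime in }[\sqrt n/4,\sqrt n/2].
\]
Let $2\le d\le\frac1{50}\log n$. All estimates below hold for large $n$, uniformly in $r$ and $d$. We claim that
\begin{equation}\label{eq:claim}
\gamma_H/\omega\le q\,n^{k/10}\qquad\text{and}\qquad\mu/\omega\le q^2n^{k/10}.
\end{equation}

Suppose that $k=\lfloor\log n\rfloor$. By \eqref{eq:cube}, $\gamma_H\le\mu\le n^d/d!$, and by Lemma \ref{lem:top}, $\omega\ge1/(d!\,n^2)$. Both ratios are then at most $n^{d+2}\le n^{k/10}$.

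Otherwise $k=r-1$ and $r\le L$. Since $k\ge3$, we have $32r^2\le8^k$ and $r+4\le3k$. Also $8^{kd}\le n^{k/20}$. Lemma \ref{lem:top} gives
\[
\Gamma/\omega\le n\,r^24^rL^{r+2}(32r^2)^d\le n\,(4L)^{3k}\,8^{kd}\le\tfrac n{16}\,n^{k/10}.
\]
Now \eqref{eq:claim} follows from \eqref{eq:gH}, $\mu\le\Gamma$, and $q^2\ge n/16$.

Divide the three negative terms of \eqref{eq:key} by $\lambda q^k\omega$. By \eqref{eq:gH} and \eqref{eq:claim}, the first and third quotients are at most
\[
\frac{(2k)^kn^{k/10}}{q^{k-2}}\le\Bigl(\frac{2L\,n^{1/10}}{q^{1/3}}\Bigr)^k=o(1).
\]
By Lemma \ref{lem:top}, the second is at most $128^{d+1}L^2/q\le128\,n^{1/10}L^2/q=o(1)$. Hence $[t^d]\ehr_M\ge\frac12\lambda q^k\omega$. Once the third quotient is less than $\frac18$, this exceeds $4(2q)^{k-1}\mu\ge n\mu$. Finally, $\mu\ge\omega>0$.
\end{proof}

\begin{remark}\label{rmk:girth}
Fix $r\ge4$ and $d\ge2$, and take $k=3$ with $s=q$ as above. Then $\lambda=\Theta(n)$ and $\Gamma/\omega\le n^{1+o(1)}$, so all three quotients are at most $n^{-1/2+o(1)}$. The resulting counterexamples have no circuit of size less than $r-1$.
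\end{remark}

\section{The order of the largest Ehrhart coefficients}\label{sec:growth}

In this section $r\ge4$ and $d\ge2$ are fixed, and implied constants depend only on them. Thus $\Gamma=O(L^{d+r})$. The exact power of the logarithm comes from the following refinement of Lemma \ref{lem:Gamma}.

\begin{lemma}\label{lem:early}
For $r\le s\le n/2$ and any $a$, the sum of $[t^d]\Omega_w$ over the words with $a_2=a$ and $a_r\le s$ is $O\bigl((\log s)^{d+r}L^{d-2}/n\bigr)$.
\end{lemma}

\begin{proof}
Such a word is determined by its first $r-1$ gaps, each less than $s$. So it suffices to prove
\begin{equation}\label{eq:early}
[t^d]\Omega_w=O\Bigl(\frac{(\log s)^{d-1}L^{d-2}}{n\prod_{i<r}(a_{i+1}-a_i)}\Bigr).
\end{equation}
The core is $u'0^m$, where $m=n-a_r-1\ge n/2-1$. The word $u'$ has length $\ell=a_r-a_1<s$, has $r-1$ ones, and ends in a one. By \eqref{eq:fine}, the terms of \eqref{eq:cuts} with at most $d-2$ cuts in the last run satisfy \eqref{eq:early}.

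In the remaining terms, the first piece is $u'0^y$ with $0\le y<m$, and $\bb(u'0^y)=O((\ell+y)^{-r})$. Apply \eqref{eq:harm} to the other pieces, and split the sum at $y=m/2$. These terms total
\[
O(L^{d-2})\sum_{y=0}^{m-1}\frac1{(\ell+y)^r(m-y)}=O(L^{d-2})\Bigl(\frac1{n\ell^{r-1}}+\frac{\log n}{n^r}\Bigr).
\]
This also satisfies \eqref{eq:early}, since $(\log n)/n^{r-1}\le(\log s)/s^{r-1}$ and $s^{r-1}\ge\ell^{r-1}\ge\prod_{i<r}(a_{i+1}-a_i)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:growth}]
\emph{Lower bound.} Apply Proposition \ref{prop:cone} with $k=r-1$, with $s$ a fixed prime, and with $q$ the largest power of $s$ such that $sq<n$. Then $q\ge n/s^2$. Lemmas \ref{lem:early} and \ref{lem:top} give $\gamma_H=O(s(\log s)^{d+r}\omega)$, while $\lambda\ge s^2/k^k$. So we can choose $s$, depending only on $r$ and $d$, such that $\gamma_H\le\lambda\omega/2$ for all large $n$. By Lemmas \ref{lem:Gamma} and \ref{lem:top}, the last two terms of \eqref{eq:key} are $o(q^k\omega)$. Hence, for large $n$,
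\[
[t^d]\ehr_M\ge\tfrac14\lambda q^{r-1}\omega\ge c_1n^{r-2}L^{d-2}.
\]

\emph{Upper bound.} Deleting loops does not change $\ehr_M$, so assume that $M$ is loopless. At most $n+1$ chains have no member of rank at least two. They contribute $O(n\Gamma)=o(n^{r-2})$ to the coefficient of $t^d$ in \eqref{eq:chains}.

Group the other chains by the subchain $\D$ of their members of rank at least two. Let $F$ and $G$ be the smallest and largest members of $\D$. The group consists of $\D$ and the chains $\{P\}\cup\D$, where $P\subseteq F$ is a parallel class with $|P|\ge2$. Words in $W(\D)$ have $2\le a_2\le|F|$, and $P$ imposes the condition $a_2\le|P|$. So the group contributes
\[
\pm\sum_{w\in W(\D)}m_F(a_2)\,[t^d]\Omega_w,\qquad m_F(a)=1-\#\{\text{parallel classes }P\subseteq F:\ |P|\ge a\}.
\]
Let $\delta_F$ be the number of elements of $F$ outside a largest parallel class of $F$. Then $\sum_{a=1}^{|F|}|m_F(a)|=2\delta_F$.

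Next, count the ordered bases of $G$ in which each member of $\D$ is spanned by an initial segment. There are $|F|$ choices for the first element and at least $\delta_F$ for the second. For consecutive members $F'\subset F''$ of $\D$, there are $|F''\setminus F'|$ choices for the first element outside $F'$. The number $|F|$ and these differences add up to $|G|$, so there are at least $\delta_F|G|/r$ such bases. Each ordered independent set arises from at most $2^r$ chains. Therefore
\begin{equation}\label{eq:count}
\sum_{\D:\ \rk G=j}\delta_F\,|G|=O(n^j).
\end{equation}
Every $\D$ falls under one of the following cases.

\begin{enumerate}
\item \emph{$|F|>n-n^{1/r}$.} Let $A$ be the intersection of all flats with more than $n-n^{1/r}$ elements. It is an intersection of at most $r$ of them, so its complement has at most $rn^{1/r}$ elements. There are thus at most $(rn^{1/r})^r$ complete flags of flats starting at $A$. Hence there are $O(n)$ chains $\D$ in this case. We bound their groups in two parts. Words with $a_2>n/2$ have $|m_F(a_2)|\le1$, and contribute at most $\Gamma$ to each group. By Lemma \ref{lem:Gamma}, words with $a_2\le n/2$ contribute at most $2\delta_F\cdot2\Gamma/n\le4\Gamma$. The total is $O(n\Gamma)=o(n^{r-2})$.

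\item \emph{$|F|\le n-n^{1/r}$, and either $\rk G\le r-2$ or $|G|>n/2$.} By Lemma \ref{lem:Gamma}, the group contributes at most $2\delta_F\Gamma n^{-1/r}$ in absolute value. By \eqref{eq:count}, the numbers $\delta_F$ in this case add up to $O(n^{r-2})$. The total is $o(n^{r-2})$.

\item \emph{$\rk G=r-1$ and $|G|\le n/2$.} Words in $W(\D)$ have $a_r\le|G|$. By Lemma \ref{lem:early}, the group contributes $O\bigl(\delta_F(\log|G|)^{d+r}L^{d-2}/n\bigr)=O\bigl(\delta_F|G|L^{d-2}/n\bigr)$. By \eqref{eq:count}, the total is $O(n^{r-2}L^{d-2})$.
\end{enumerate}
Adding the three cases completes the proof.
\end{proof}

\end{document}
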